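\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}

\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\Exp}[1]{\mathbb{E}[#1]}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\loss}{\mathrm{loss}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Sharper Bounds for Secretary Matching on Graphs and Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We study the hypergraph secretary problem of Korula and P\'al. Bidders
  arrive in random order, each offers prices for some bundles of at most
  $d$ items, and each must be given a bundle or turned away on arrival.
  Korula and P\'al obtained a competitive ratio of $O(d^2)$. The best
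  ratio found since then is $d^{d/(d-1)}$, and the best lower bound is
  $\Omega(d/\log d)$. We improve both.

  We give an algorithm whose ratio is strictly below $d^{d/(d-1)}$ for
  every $d\ge2$. For weighted matching in a graph whose edges arrive in
  random order, it lowers the ratio from $4$ to $3.91$, and to $3.65$ if
  the graph is bipartite. We then prove a lower bound of $\Omega(d)$, so
  the optimal ratio for the hypergraph problem is $\Theta(d)$.

  Finally, we prove a lower bound of $\Omega(d/\log d)$ for the special
  case in which hyperedges arrive one at a time. All our results concern
  algorithms with unrestricted running time.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In an online selection problem, weighted elements are presented one by
one, and we try to keep a heavy feasible subset without ever revising a
decision. Little can be guaranteed if an adversary controls both the
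weights and the order. If the order is uniformly random, the early
elements tell us something about the later ones. For a single choice this
is the classical secretary problem, whose optimal competitive ratio is
$e$ (see \cite{Ferguson}). Throughout, an algorithm is
\emph{$c$-competitive} if on every input its expected weight is at least
$\opt/c$, where $\opt$ is the weight of the best offline solution.

Korula and P\'al \cite{KP} studied this model on graphs and hypergraphs.
They proved ratios of $8$ for bipartite matching with the vertices of one
side arriving online, $O(d^2)$ for its generalization to hypergraphs, and
$2e$ for graphic matroids. Two of these problems are now closed.
Kesselheim, Radke, T\"onnis and V\"ocking \cite{KRTV} reached the optimal
ratio $e$ for the bipartite problem. The same ratio was recently obtained
for linear matroids \cite{ABHM,BDLSV} and, following Singla's constant
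ratio \cite{Singla}, for all matroids \cite{Huang}. This paper is about
the hypergraph problem.

Its motivation is the advance sale of advertising slots. An advertiser
names several packages of slots, with a price for each, and wants at most
one package. The seller has to answer before seeing the next advertiser.
Formally, in \emph{Hypergraph Vertex-at-a-time Matching} (HVM) there is a
hypergraph on $L\cup R$ with nonnegative edge weights $w$. Each edge
consists of one vertex of $L$ and a \emph{bundle} of at most $d$ vertices
of $R$. The algorithm knows $R$ and $|L|$. The vertices of $L$ arrive in
random order, each with its edges and their weights, and at each arrival
the algorithm may accept one of the new edges. The accepted edges must be
pairwise disjoint. The case $d=1$ is the bipartite problem above. The case
in which each vertex of $L$ has a single edge is \emph{Hypergraph
Edge-at-a-time Matching} (HEM). For $d=2$, HEM is weighted matching in a
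graph whose edges arrive in random order.

Kesselheim et al.\ \cite{KRTV} reduced the ratio for HVM to $ed$. Ezra,
Feldman, Gravin and Tang \cite{EFGT} reduced it to $d^{d/(d-1)}$, and
Marinkovic, Soto and Verdugo \cite{MSV} achieved this ratio in polynomial
time. To our knowledge nothing better was known for any $d\ge2$, even for
edge arrivals in bipartite graphs, where the formula gives $4$.

In the other direction, \cite{MSV} gives a lower bound of
$\Omega(d/\log d)$ for HVM. That construction needs many edges per bidder,
so it does not apply to HEM. For bidders with a single bundle, Fotakis,
Platanos and Tolias \cite{FPT} recently proved a lower bound of
$\Omega(d/\log d)$ for prophet inequalities, where the order is
adversarial. Their bound for all arrival orders, which applies to HEM, is
$d\,e^{-O(\sqrt{\log d})}$.

\subsection{Results and Outline}

In Section~\ref{sec:hvm} we show that for every $d\ge2$, HVM has a
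competitive ratio strictly smaller than $d^{d/(d-1)}$
(Theorem~\ref{thm:alld}). For general $d$ the gain we prove is very small,
of order $d^{-\Theta(d)}$. In Section~\ref{sec:graphs} we apply the method
more carefully to $d=2$. We obtain a ratio of $3.91$, and a ratio of
$3.65$ when the bundles form a triangle-free graph
(Theorem~\ref{thm:graphs}).

The form of the algorithm is not new. As in \cite{KRTV}, it recomputes an
optimal matching at each arrival. As in \cite{EFGT}, it accepts the edge
that this matching proposes with a prescribed overall probability, and it
does not run in polynomial time. The prescribed probability cannot exceed
the probability that the edge is still free, which \cite{EFGT} estimates
by a union bound. Our contribution is a stronger induction: for certain
small \emph{families} of bundles, we bound the probability that at least
one member is free, and the bound for each family improves the bound for
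its subfamilies. Slack in such union bounds has been exploited before in
contention resolution, where the input distribution is known
\cite{EFGTocrs,MMZ}.

In Section~\ref{sec:lbhvm} we prove that every algorithm for HVM has ratio
$\Omega(d)$, even with unit weights (Theorem~\ref{thm:lbhvm}). This closes
the logarithmic gap left in \cite{MSV}, and shows that only a constant
factor can be gained over $d^{d/(d-1)}$. In Section~\ref{sec:lbhem} we use
a different construction to raise the lower bound for HEM to
$\Omega(d/\log d)$ (Theorem~\ref{thm:lbhem}). A few calculations are
deferred to the appendix.

\section{The Hypergraph Vertex-at-a-time Matching Problem}
\label{sec:hvm}

We begin with some conventions. By giving each small edge its own dummy
vertices, we may assume that all bundles have size exactly $d$. Each vertex
of $L$ is served at most once, so conflicts occur only in $R$, and we use
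the same symbol for an edge and its bundle. For $S\subseteq L$, let $M(S)$
be a maximum-weight matching among the edges of the vertices in $S$. Ties
are broken independently of the arrival order (for instance by random
labels, on which we condition).

The algorithm draws $|L|$ independent uniform numbers in $[0,1]$ and
assigns them in increasing order to the arriving vertices. The vertices of
$L$ then have independent uniform \emph{arrival times}. The algorithm has
two parameters, a number $\lambda>0$ and a function
$\alpha:[0,\lambda]\to(0,1]$. We put $\tau=e^{-\lambda}$, and for
$t\in[\tau,1]$ we write $s=s(t)=\ln(t/\tau)$.

A bundle is \emph{free} if it is disjoint from all edges accepted so far.
A family $\F$ of bundles is \emph{alive} if at least one of its members is
free. Let $P_{S,t}(\F)$ be the probability that $\F$ is alive after the
algorithm below has processed just the vertices of $S$, with independent
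uniform arrival times in $[0,t]$.

\begin{center}
\fbox{\begin{minipage}{0.85\textwidth}
\underline{\textsc{SampleAndCalibrate}$(\lambda,\alpha)$}:\\[2pt]
$S\leftarrow\emptyset$, $W\leftarrow\emptyset$\\
When $l\in L$ arrives, at time $t$:\\
\hspace*{1.5em}If $t\ge\tau$, and $M(S\cup\{l\})$ has an edge $f$ at $l$,
and $f$ is free:\\
\hspace*{3em}Add $f$ to $W$ with probability
$\min\{1,\ \alpha(s)/P_{S,t}(\{f\})\}$.\\
\hspace*{1.5em}$S\leftarrow S\cup\{l\}$\\
Return $W$.
\end{minipage}}
\end{center}

The definition is not circular, because a run on $S$ uses $P_{S',t'}$ only
for proper subsets $S'$ of $S$. Also, $P_{S,t}(\{f\})$ is determined by
edges that have already been revealed. We call the edge of $M(S\cup\{l\})$
at $l$ the \emph{proposal} of $l$, whether or not it is free.

The following notion is used only in the analysis. A \emph{system of
bounds} is a collection $\C$ of nonempty families of bundles of the input,
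containing all one-member families, with a continuously differentiable
function $\gamma_\F$ on $[0,\lambda]$ for each $\F\in\C$. We require that
$\gamma_\F(0)=1$, that $\gamma_\F\ge\alpha$, and that $\gamma_\F=\alpha$
when $|\F|=1$. For $\F\in\C$ and a bundle $f$, let $\loss(\F,f)$ be the
pointwise minimum of those of the following functions that apply:
\begin{itemize}
\item[(a)] $\alpha$, which always applies;
\item[(b)] $\alpha\,\gamma_\F/\gamma_{\F\cup\{f\}}$, if
  $\F\cup\{f\}\in\C$;
\item[(c)] $\gamma_\F-\gamma_\G$, for each $\G\in\C$ with
  $\G\subseteq\F$ whose members are all disjoint from $f$.
\end{itemize}
By (c), a bundle that meets no member of $\F$ has loss at most $0$, and we
ignore such bundles when bounding a sum of losses. The system is
\emph{valid} if for every $\F\in\C$ and every set $M$ of pairwise disjoint
bundles of the input,
\begin{equation}\label{eq:valid}
  \sum_{f\in M}\loss(\F,f)\ \le\ -\gamma_\F'
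  \qquad\text{on }[0,\lambda].
\end{equation}

We first examine a single arrival.

\begin{lemma}\label{lem:step}
  Condition on $l$ arriving at time $t\ge\tau$, with $S$ the set of earlier
  vertices, and let $f$ be the proposal of $l$. Suppose that
  $P_{S,t}(\F)\ge\gamma_\F(s)$ for all $\F\in\C$. Then $f$ is accepted
  with probability exactly $\alpha(s)$, and afterwards each $\F\in\C$ is
  alive with probability at least $\gamma_\F(s)-\loss(\F,f)(s)$.
\end{lemma}
\begin{proof}
  Under the conditioning, the arrival times of $S$ are independent and
  uniform in $[0,t]$, so $P_{S,t}$ describes the state just before $l$
  arrives. We omit the argument $s$. Put
  \[
    a=P_{S,t}(\F),\qquad b=P_{S,t}(\{f\}),\qquad c=P_{S,t}(\F\cup\{f\}).
  \]
  Since $b\ge\alpha$, the algorithm's coin has bias $\alpha/b$, and $f$ is
  accepted with probability $\alpha$. A living family can die only if $f$
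  is accepted, which proves the bound in case (a). In case (c), accepting
  $f$ does not affect $\G$, and $\F$ is alive whenever $\G$ is.

  For case (b), the probability that $\F$ is alive and $f$ is free is
  $a+b-c$. The coin is independent of this event, and $c\ge\max\{a,b\}$.
  So $\F$ is alive afterwards with probability at least
  \[
    a-\frac{\alpha}{b}(a+b-c)
    \ =\ a-\alpha+\alpha\,\frac{c-a}{b}
    \ \ge\ a-\alpha+\alpha\,\frac{c-a}{c}
    \ =\ a\Bigl(1-\frac{\alpha}{c}\Bigr).
  \]
  As $a\ge\gamma_\F$ and $c\ge\gamma_{\F\cup\{f\}}\ge\alpha$, this is at
  least $\gamma_\F\,(1-\alpha/\gamma_{\F\cup\{f\}})$.
\end{proof}

\begin{lemma}\label{lem:value}
  If the input has a valid system of bounds, then
  \[
    \Exp{w(W)}\ \ge\ \opt\cdot e^{-\lambda}\int_0^\lambda e^s\alpha(s)\,ds.
  \]
\end{lemma}
\begin{proof}
  We show by induction on $k=|S|$ that $P_{S,t}(\F)\ge\gamma_\F(s(t))$ for
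  all $\F\in\C$ and $t\in[\tau,1]$. Taking $M=\emptyset$ in
  \eqref{eq:valid} gives $\gamma_\F\le1$, which settles $k=0$.

  Let $k\ge1$. With probability $(\tau/t)^k$, all of $S$ arrives before
  time $\tau$ and nothing is accepted. For each $l\in S$, the event that
  $l$ is last and arrives at time $u$ has density $u^{k-1}/t^k$. By
  induction, Lemma~\ref{lem:step} applies to that arrival if $l$ has a
  proposal; if it has none, the state does not change. Whichever vertex is
  last, its proposal comes from the same matching $M(S)$. We may therefore
  sum over $l$ and use \eqref{eq:valid} to get
  \[
    t^kP_{S,t}(\F)\ \ge\ \tau^k+\int_\tau^t u^{k-1}
    \bigl(k\gamma_\F(s(u))+\gamma_\F'(s(u))\bigr)\,du
    \ =\ t^k\gamma_\F(s(t)).
  \]
  The equality holds because the integrand is the derivative of
  $u^k\gamma_\F(s(u))$. This completes the induction.

  Let $S_t$ be the set of vertices that arrive by time $t$, and let
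  $w_l(S)$ be the weight of the edge of $M(S)$ at $l$, or $0$ if there is
  none. By Lemma~\ref{lem:step},
  \[
    \Exp{w(W)}=\int_\tau^1\alpha(s(t))\sum_{l\in L}
      \Exp{w_l(S_t)\mid l\in S_t}\,dt
    =\int_\tau^1\alpha(s(t))\,\frac{\Exp{w(M(S_t))}}{t}\,dt .
  \]
  Restricting an optimal matching to $S_t$ shows that
  $\Exp{w(M(S_t))}\ge t\cdot\opt$. Now substitute $t=e^{s-\lambda}$.
\end{proof}

If $\C$ consists of the one-member families alone, rule (a) shows that
$\alpha(s)=e^{-ds}$ is valid. This recovers the ratio of \cite{EFGT}. To do
better we add \emph{$k$-stars}: families of $k$ bundles that contain a
common vertex, the \emph{center}, and are otherwise pairwise disjoint. A
single bundle is a $1$-star, with any of its vertices as center. For
$1\le k\le d+2$, put
\[
  \delta=\frac1{4d^2},\qquad h_k(s)=(\delta s)^{d+2-k},\qquad
  \gamma_k(s)=e^{-ds}\bigl(1+h_k(s)\bigr).
\]

\begin{lemma}\label{lem:stars}
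  Let $d\ge2$, $\lambda\le1$ and $\alpha=\gamma_1$. The $k$-stars with
  $1\le k\le d+1$, with the functions $\gamma_k$, form a valid system of
  bounds.
\end{lemma}
\begin{proof}
  We have $0\le h_1\le\dots\le h_{d+2}=1$, and $h_k(0)=0$ for $k\le d+1$,
  so this is a system of bounds. Fix a $k$-star $\F$ with center $v$, and
  a set $M$ of disjoint bundles. Call $f\in M$ \emph{full} if it meets
  every member of $\F$. There are at most $d$ full bundles. We claim that
  their total loss is at most
  \[
    (d-1)\alpha+\alpha\gamma_k/\gamma_{k+1}.
  \]
  If there are fewer than $d$, this follows from (a). If there are exactly
  $d$, they cover every member of $\F$, each taking exactly one of its
  vertices. One of them, $f$, therefore contains $v$ and meets the members
  of $\F$ nowhere else. Another avoids $v$, so it meets the members of
  $\F$ in $k$ distinct vertices, and hence $k\le d$. Thus $\F\cup\{f\}$ is
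  a $(k+1)$-star in our system. Applying (b) to $f$ and (a) to the other
  full bundles proves the claim.

  At most $kd$ other bundles of $M$ meet a member of $\F$, and by (c) each
  has loss at most $\gamma_k-\gamma_1$. Therefore
  \begin{align*}
    e^{ds}\sum_{f\in M}\loss(\F,f)
    &\le d(1+h_1)-(1+h_1)\frac{h_{k+1}-h_k}{1+h_{k+1}}+kd(h_k-h_1)\\
    &\le d(1+h_k)+d^2h_k-\tfrac12(h_{k+1}-h_k).
  \end{align*}
  Since $-e^{ds}\gamma_k'=d(1+h_k)-h_k'$, it suffices to show that
  $h_k'+(d^2+\frac12)h_k\le\frac12h_{k+1}$. This follows from
  $h_k'\le(d+1)\delta h_{k+1}$, $h_k\le\delta h_{k+1}$ and
  $d^2+d+\frac32\le2d^2$.
\end{proof}

Take $\lambda=(\ln d)/(d-1)\le1$. Since $\alpha(s)>e^{-ds}$ for $s>0$, the
fraction of $\opt$ guaranteed by Lemma~\ref{lem:value} is a number,
depending only on $d$, that strictly exceeds
\[
  e^{-\lambda}\int_0^\lambda e^{-(d-1)s}\,ds
  =d^{-1/(d-1)}\cdot\frac{1-1/d}{d-1}=d^{-d/(d-1)}.
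\]

\begin{theorem}\label{thm:alld}
  For every $d\ge2$ there is a constant $c_d<d^{d/(d-1)}$ such that
  \textsc{SampleAndCalibrate}, with the parameters above, is
  $c_d$-competitive for HVM.
\end{theorem}

\section{Independent Edge Sets in Graphs}
\label{sec:graphs}

When $d=2$, the bundles are the edges of a graph on $R$, and we can list
all the ways in which a matching meets a small family. We call a $2$-star
a \emph{cherry} and a $3$-star a \emph{claw}. Their vertices other than the
center are \emph{leaves}.

We give two systems of bounds. In both, cherries have the bound $\alpha y$,
where $y$ is a function with $y(0)=1$ and $1\le y\le2$, and $\alpha$ is
determined by $\alpha(0)=1$ and $\alpha'=-2\alpha/y$. In this section we
measure losses in units of $\alpha$. For a family with bound $\alpha x$,
condition \eqref{eq:valid} then reads
\begin{equation}\label{eq:units}
  \text{total loss}\ \le\ 2x/y-x'.
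\end{equation}
This always holds for a single edge, where $x=1$. Indeed, either $M$
contains that edge, with loss at most $1\le2/y$, or $M$ has at most two
edges adjacent to it, each with loss at most $1/y$ by (b).

Without triangles, edges and cherries are enough.

\begin{lemma}\label{lem:trianglefree}
  Let $y=(3-e^{-2s})/2$ and $\alpha=e^{-4s/3}y^{-2/3}$. If the bundles
  form a triangle-free graph, then edges and cherries form a valid system
  of bounds.
\end{lemma}
\begin{proof}
  We have $y'=3-2y$, and hence $\alpha'=-2\alpha/y$. Consider a cherry and
  a matching $M$. The edge of $M$ at the center, if any, has loss at most
  $1$. At most two other edges of $M$ meet the cherry. Neither contains
  both leaves, so by (c) each has loss at most $y-1$. The total is at most
  $2y-1=2-y'$, as \eqref{eq:units} requires.
\end{proof}

In a general graph, one edge can cover both leaves of a cherry. We handle
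this by adding triangles and claws to the system, both with the bound
$\alpha z$. Let
\begin{equation}\label{eq:functions}
  y=\frac{(1+s)^2}{1+2s},\qquad z=\frac{2+3s}{2+s},\qquad
  \alpha=\frac{e^{2s/(1+s)}}{(1+s)^4}.
\end{equation}
Then $-\alpha'/\alpha=4/(1+s)-2/(1+s)^2=2/y$. The following inequalities
are checked in the appendix.

\begin{prop}\label{prop:ineq}
  For $0\le s\le0.7$, the functions in \eqref{eq:functions} satisfy
  \begin{itemize}
  \item[(i)] $1\le y\le4/3$ and $2y-1\le z\le4y/3$;
  \item[(ii)] $2y/z\le2-y'$;
  \item[(iii)] $1+3(z-y)\le2z/y-z'$.
  \end{itemize}
\end{prop}

\begin{lemma}\label{lem:general}
  With $\lambda=0.7$ and the functions in \eqref{eq:functions}, the edges,
  cherries, triangles and claws of any graph form a valid system of
  bounds.
\end{lemma}
\begin{proof}
  All three functions equal $1$ at $s=0$, and $1\le y\le z\le2$ by (i).
  Fix a matching $M$. Single edges were treated above.

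  \emph{Cherries.} If $M$ contains an edge of the cherry, that edge has
  loss at most $1$. At most one other edge of $M$ meets the cherry, and it
  has loss at most $y-1$. Suppose now that $M$ contains no edge of the
  cherry. An edge at the center completes a claw, and has loss at most
  $y/z$ by (b). The leaves are met either by one edge that completes a
  triangle, with loss at most $y/z$, or by at most two edges with loss at
  most $y-1$ each. The total is thus at most
  \[
    \max\{\,y,\ \ 2y/z,\ \ y/z+2(y-1)\,\}.
  \]
  By (i) we have $z\le2$ and $2(y-1)\le2/3<y/z$. So the maximum is $2y/z$,
  and (ii) gives \eqref{eq:units}.

  \emph{Triangles.} An edge that meets the triangle in one vertex misses
  the opposite side, so it has loss at most $z-1$. The matching has either
  one side of the triangle and at most one such edge, or at most three such
  edges. The total is at most $\max\{z,\ 3(z-1)\}$.

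  \emph{Claws.} An edge at the center has loss at most $1$. An edge that
  avoids the center has loss at most $z-y$ if it contains one leaf, and at
  most $z-1$ if it contains two. The total is at most
  $\max\{2z-y,\ 1+3(z-y)\}$.

  By (i), both $z\le2z-y\le1+3(z-y)$ and $3(z-1)\le1+3(z-y)$. So (iii)
  gives \eqref{eq:units} for triangles and claws.
\end{proof}

It remains to evaluate the guarantee of Lemma~\ref{lem:value}, which we
also do in the appendix.

\begin{prop}\label{prop:numbers}
  The quantity $e^{-\lambda}\int_0^\lambda e^s\alpha(s)\,ds$ exceeds
  $1/3.91$ for the parameters of Lemma~\ref{lem:general}. It exceeds
  $1/3.65$ for the function $\alpha$ of Lemma~\ref{lem:trianglefree} with
  $\lambda=0.8$.
\end{prop}

\begin{theorem}\label{thm:graphs}
  HVM with $d=2$ has a $3.91$-competitive algorithm, and a
  $3.65$-competitive algorithm when the bundles form a triangle-free
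  graph. In particular, weighted matching with edges arriving in random
  order has ratio at most $3.91$ in general graphs and at most $3.65$ in
  bipartite graphs.
\end{theorem}

\section{A Lower Bound for Vertex-at-a-time Matching}
\label{sec:lbhvm}

We follow the plan of \cite{MSV}: each of $n$ bidders holds random secrets,
and to serve one bidder the algorithm has to guess secrets of all the
others. In \cite{MSV} a guess concerns one bit, so each acceptance blocks
half of the remaining bidders, and the algorithm is limited to about
$\log_2n$ acceptances. We want the first acceptance to block
\emph{everyone}. To keep $d=O(n)$, a guess may occupy only a constant
number of vertices, and yet it must be wrong with probability $1-o(1/n)$.

An \emph{$(n,p,r)$-lock} with key set $K$ consists of a finite set $U$,
subsets $X_a\subseteq U$ of size at most $p$ for $a\in K$, and subsets
$T_{a,i}\subseteq U$ of size at most $r$ for $a\in K$ and $1\le i\le n$,
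such that:
\begin{itemize}
\item for each $a$, the sets $T_{a,1},\dots,T_{a,n}$ are pairwise disjoint;
\item $T_{a,i}\cap X_b=\emptyset$ if and only if $a=b$.
\end{itemize}
We call the sets $T_{a,i}$ the \emph{tests} for $a$.

Locks with $r=2$ and $p=O(n)$ can be obtained from Ruzsa--Szemer\'edi
graphs with induced matchings of linear size. The construction of Fischer
et al.\ \cite{FLNRRS} gives $n^{\Omega(1/\log\log n)}$ keys, which is too
few. By allowing a larger constant $r$, we can combine two known
ingredients in the manner of a concatenated code. The inner ingredient is
the folklore family of induced matchings in the hypercube. The outer one
uses integer points on a sphere, an idea of Behrend \cite{Behrend} that
also appears in matching vector codes \cite{DGY}.

\begin{prop}\label{prop:cube}
  For $D\ge2$ there is a $(2^{D-2},2^{D-1},2)$-lock with key set
  $\{0,\dots,D-1\}$.
\end{prop}
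\begin{proof}
  Let $U=\{0,1\}^D$, with coordinates indexed by the keys. Let $X_a$ be
  the set of points whose coordinates other than $a$ have odd sum. The
  complement of $X_a$ splits into $2^{D-2}$ pairs of points that differ
  only in coordinate $a$, and these are the tests for $a$. If $b\ne a$,
  exactly one point of each such pair lies in $X_b$.
\end{proof}

\begin{lemma}\label{lem:concat}
  Let $D\ge3$ and $n_D=2^{D-2}\lceil D^{3D}/3\rceil$. There is an
  $(n_D,18n_D,12)$-lock with at least $D^{D-3}$ keys.
\end{lemma}
\begin{proof}
  Put $q=D^3$. The inner product of two vectors in $\{0,\dots,D-1\}^D$ is
  an integer between $0$ and $D(D-1)^2<q$. Let $K$ be a largest set of
  nonzero such vectors with a common Euclidean norm. Then
  $|K|\ge(D^D-1)/(D(D-1)^2)\ge D^{D-3}$.

  For $a\in K$, $x\in\mathbb{Z}_q^D$ and $j\in\{1,2,3\}$, let $c_a(x,j)$
  be the $j$th base-$D$ digit of $\ip{a}{x}\bmod q$. Take a disjoint copy
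  of the lock of Proposition~\ref{prop:cube} for each pair $(x,j)$. In
  copy $(x,j)$, the new set $X_a$ is the set belonging to the key
  $c_a(x,j)$. Thus $|X_a|=3q^D2^{D-1}\le18n_D$.

  The map $x\mapsto x+a$ splits $\mathbb{Z}_q^D$ into cycles of length at
  least $2$. So we can choose $\lceil q^D/3\rceil$ disjoint pairs
  $\{x,x+a\}$. For each chosen pair and each $1\le i\le2^{D-2}$, we form a
  test for $a$ as follows. In each of the six copies $(x',j)$ with
  $x'\in\{x,x+a\}$, take the $i$th test for the key $c_a(x',j)$, and form
  the union. This gives $n_D$ pairwise disjoint sets of size $12$, all
  disjoint from $X_a$.

  Suppose that one of them, built on $\{x,x+a\}$, is disjoint from $X_b$.
  Then $c_a$ and $c_b$ agree on all six copies, so
  \[
    \ip{a}{x}\equiv\ip{b}{x}\quad\text{and}\quad
    \ip{a}{x+a}\equiv\ip{b}{x+a}\pmod q.
  \]
  Hence $\ip{a}{a}\equiv\ip{b}{a}\pmod q$. Both numbers lie in $[0,q)$, so
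  they are equal. Since $a$ and $b$ have the same norm, $\|a-b\|^2=0$.
\end{proof}

\begin{lemma}\label{lem:lock}
  For all sufficiently large $n$ there is an $(n,144n,48)$-lock with at
  least $n^{5/4}$ keys.
\end{lemma}
\begin{proof}
  Let $D$ be the largest integer with $n_D\le n$. Take
  $\lceil n/n_D\rceil\le2n/n_D$ disjoint copies of the lock of
  Lemma~\ref{lem:concat}. Let $X_a$ be the union of its copies, and keep
  any $n$ of the tests for $a$ from the various copies. This is an
  $(n,36n,12)$-lock with the same key set $K$.

  Now take four disjoint copies of this lock, and use $K^4$ as key set.
  For $a=(a_1,\dots,a_4)$, the sets $X_a$ and $T_{a,i}$ consist of
  $X_{a_j}$ and $T_{a_j,i}$, respectively, in the $j$th copy. This is an
  $(n,144n,48)$-lock with at least $D^{4D-12}$ keys. Since
  $n<n_{D+1}=D^{(3+o(1))D}$, there are at least $n^{5/4}$ keys when $n$ is
  large.
\end{proof}

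\begin{theorem}\label{thm:lbhvm}
  For all sufficiently large $d$, every algorithm for HVM has competitive
  ratio at least $d/200$, even if all weights are $1$. Hence the optimal
  ratio for HVM is $\Theta(d)$.
\end{theorem}
\begin{proof}
  Let $n=\lfloor d/192\rfloor$ and $L=\{1,\dots,n\}$. Let $R$ consist of
  $n$ disjoint copies of the lock of Lemma~\ref{lem:lock}, distinguished
  by superscripts, and let $K$ be its key set. Each $i\in L$ has an
  independent uniformly random key $a_i$. For every choice of keys
  $(g_j)_{j\ne i}$, vertex $i$ has an edge of weight $1$ with bundle
  \[
    X^i_{a_i}\ \cup\ \bigcup_{j\ne i}T^j_{g_j,i}.
  \]
  This bundle has size at most $144n+48(n-1)<d$. The edges of $i$ depend
  on no random key other than $a_i$.

  Offline, let every vertex use the guesses $g_j=a_j$. In copy $j$ the
  sets used are $X^j_{a_j}$ and distinct tests for $a_j$, and these are
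  pairwise disjoint. So $\opt=n$ for all values of the keys.

  Online, condition on the arrival order and on everything up to the first
  acceptance. Say the accepted edge belongs to $i$ and has guesses
  $(g_j)$. The keys of the later vertices are still uniform. Every edge of
  a later vertex $j$ contains $X^j_{a_j}$, which meets the accepted edge
  unless $a_j=g_j$. So the expected number of accepted edges is at most
  $1+n/|K|\le1+n^{-1/4}$. The same bound then holds for some fixed values
  of the keys, and $n/(1+n^{-1/4})\ge d/200$ for large $d$. The matching
  $O(d)$ upper bound is that of \cite{KRTV}, or Theorem~\ref{thm:alld}.
\end{proof}

The proof works for every arrival order, and the algorithm may know the
distribution of each bidder. It therefore also gives an $\Omega(d)$ lower
bound for prophet inequalities in combinatorial auctions with bundles of
size at most $d$.

\section{A Lower Bound for Edge-at-a-time Matching}
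\label{sec:lbhem}

In HEM an arrival offers no choice of bundle, so there is nothing to guess.
We use many scales of weight instead. Each edge intersects up to $d-1$
random lighter edges. Heavy edges are so few that these conflicts cost the
offline solution little, but the algorithm cannot tell which light edges
will be needed by a heavier edge later. The gap between the scales of
conflicting edges has a harmonic distribution. This prevents the algorithm
from gaining much by using only some scales, or by giving different scales
different periods of time.

Fix $d\ge2$, and choose $m$ so large that $H=\sum_{g=1}^m1/g\ge d^4$. Let
$A$ be the $m\times m$ matrix with $A_{jk}=1/((j-k)H)$ for $k<j$, and
$A_{jk}=0$ otherwise. Its row sums are at most $1$. We prove the following
in the appendix; the first part is Hilbert's inequality.

\begin{prop}\label{prop:matrix}
  The matrix $A-A^{\top}$ has operator norm at most $\pi/H$. For every
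  $x\in[0,1]^m$,
  \[
    \Bigl(\sum_k x_k\Bigr)^2\ \le\ 6m\,\bigl(x^{\top}Ax+m/H\bigr).
  \]
\end{prop}

The input is random. For $1\le k\le m$ there are $N_k=(2d^2)^{m-k}$ edges
of \emph{level} $k$, each of weight $1/N_k$, so each level has total weight
$1$. If $f$ has level $j$ and $f'$ has level $k$, we write $A(f,f')$ for
$A_{jk}$. There is one vertex $r_f$ for each edge $f$. The edge $f$
consists of $r_f$ and the results of $d-1$ \emph{draws}. Each draw returns
$r_{f'}$ with probability $A(f,f')\,w(f')$, for every $f'$, and returns
nothing with the remaining probability. All draws are independent.

\begin{prop}\label{prop:opt}
  $\Exp{\opt}\ge m/2$.
\end{prop}
\begin{proof}
  If $f'$ has level $k$, the expected number of draws that return $r_{f'}$
  is at most
  \[
    (d-1)\sum_{j>k}\frac{N_j}{N_k}\ \le\ \frac{d-1}{2d^2-1}\ \le\
    \frac1{2d}.
  \]
  Call an edge \emph{good} if none of its vertices is drawn by another
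  edge. Given its own draws, an edge is good with probability at least
  $1/2$. A vertex shared by two edges was drawn by at least one of them,
  so the good edges form a matching.
\end{proof}

\begin{lemma}\label{lem:alg}
  On this input, the matching $W$ of any online algorithm has expected
  weight $O(m\log d/d)$.
\end{lemma}
\begin{proof}
  Write $\Exp{w(W)}=cm$. For an edge $f$, let $b(f)$ be the sum of
  $A(f,f')\,w(f')$ over the edges $f'$ accepted before $f$ arrives; thus
  $0\le b(f)\le1$. We estimate $Y=\sum_{f\in W}w(f)\,b(f)$ in two ways.

  The draws of $f$ are independent of everything that happens before $f$
  arrives, and each of them hits an accepted edge with probability at
  least $b(f)$. Given the past, $f$ is therefore accepted with probability
  at most $(1-b(f))^{d-1}$. Put $\theta=(2\ln d)/(d-1)$. If $b(f)>\theta$,
  this probability is at most $1/d^2$. Hence
  \begin{equation}\label{eq:upperY}
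    \Exp{Y}\ \le\ \theta cm+m/d^2.
  \end{equation}

  For the other estimate, generate the order from independent uniform
  arrival times, and cut $[0,1]$ into $d^2$ equal intervals. Let $x^i_k$
  be the weight accepted from level $k$ during interval $i$, and let
  $x=\sum_ix^i\in[0,1]^m$. Then $x^{\top}Ax=Y_0+Y_1+Y_2$, where
  \[
    Y_0=\sum_i(x^i)^{\top}Ax^i,\qquad
    Y_1=\sum_i(x^i)^{\top}A\sum_{j<i}x^j,\qquad
    Y_2=\sum_i(x^i)^{\top}A^{\top}\sum_{j<i}x^j.
  \]
  Every pair of edges counted in $Y_1$ is counted in $Y$ with the same
  coefficient, so $Y_1\le Y$. The vectors $x^i$ and $\sum_{j<i}x^j$ have
  norm at most $\sqrt m$, so Proposition~\ref{prop:matrix} gives
  $|Y_1-Y_2|\le d^2\pi m/H\le\pi m/d^2$. Two distinct edges arrive in the
  same interval with probability $1/d^2$, and $A$ has zero diagonal, so
  $\Exp{Y_0}\le d^{-2}\sum_{j,k}A_{jk}\le m/d^2$. With \eqref{eq:upperY},
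  these bounds give
  \[
    \Exp{x^{\top}Ax}\ \le\ 2\theta cm+(3+\pi)m/d^2 .
  \]
  Finally, $w(W)=\sum_kx_k$. Jensen's inequality and the second part of
  Proposition~\ref{prop:matrix} now give $c^2\le12\theta c+40/d^2$.
  Therefore $c\le12\theta+7/d$.
\end{proof}

A competitive guarantee holds on every input, and hence on average over our
random input. Comparing Proposition~\ref{prop:opt} with
Lemma~\ref{lem:alg} gives our last result.

\begin{theorem}\label{thm:lbhem}
  Every algorithm for HEM with edges of size at most $d$ has competitive
  ratio $\Omega(d/\log d)$.
\end{theorem}

\section{Conclusions and Open Problems}

The optimal ratio for HVM grows linearly in $d$, and it is smaller than
$d^{d/(d-1)}$ for every $d\ge2$. We leave the following questions open.
\begin{itemize}
\item For edge arrivals in graphs, the optimal ratio lies between $e$ and
  $3.91$. What is it, and are bipartite graphs really easier than general
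  graphs?
\item For large $d$, the optimal ratio for HVM lies between $d/200$ and
  $(1+o(1))d$. Theorem~\ref{thm:alld} does not improve the leading
  constant. Can that constant be made smaller than $1$?
\item A factor of $\log d$ separates the bounds for HEM. Is there an
  $O(d/\log d)$-competitive algorithm? By Theorem~\ref{thm:lbhvm}, it
  could not be obtained by solving HVM.
\item Can the ratios of Theorem~\ref{thm:graphs} be achieved in polynomial
  time?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{ABHM} H.~Abdi, K.~Banihashem, M.~Hajiaghayi and D.~Mittal.
  On the strong matroid secretary conjecture and beyond.
  arXiv:2609.19118, 2026.

\bibitem{Behrend} F.~A.~Behrend. On sets of integers which contain no
  three terms in arithmetical progression. \emph{Proc.\ Natl.\ Acad.\
  Sci.\ USA}, 32, 1946.

\bibitem{BDLSV} K.~B\'erczi, S.~Dughmi, V.~Livanos, J.~A.~Soto and
  V.~Verdugo. The strong secretary conjecture is true for linear matroids.
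  arXiv:2609.20797, 2026.

\bibitem{DGY} Z.~Dvir, P.~Gopalan and S.~Yekhanin. Matching vector codes.
  \emph{SIAM J.\ Comput.}, 40, 2011.

\bibitem{EFGTocrs} T.~Ezra, M.~Feldman, N.~Gravin and Z.~G.~Tang. Online
  stochastic max-weight matching: prophet inequality for vertex and edge
  arrival models. In \emph{EC}, 2020.

\bibitem{EFGT} T.~Ezra, M.~Feldman, N.~Gravin and Z.~G.~Tang. Secretary
  matching with general arrivals. arXiv:2011.01559, 2020.

\bibitem{Ferguson} T.~S.~Ferguson. Who solved the secretary problem?
  \emph{Statistical Science}, 4, 1989.

\bibitem{FLNRRS} E.~Fischer, E.~Lehman, I.~Newman, S.~Raskhodnikova,
  R.~Rubinfeld and A.~Samorodnitsky. Monotonicity testing over general
  poset domains. In \emph{STOC}, 2002.

\bibitem{FPT} D.~Fotakis, C.~Platanos and T.~Tolias. A nearly tight lower
  bound for matroid intersection prophet inequalities. arXiv:2609.20696,
  2026.

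\bibitem{Huang} Z.~Huang. Settling the matroid secretary problem.
  arXiv:2609.30421, 2026.

\bibitem{KRTV} T.~Kesselheim, K.~Radke, A.~T\"onnis and B.~V\"ocking. An
  optimal online algorithm for weighted bipartite matching and extensions
  to combinatorial auctions. In \emph{ESA}, pages 589--600, 2013.

\bibitem{KP} N.~Korula and M.~P\'al. Algorithms for secretary problems on
  graphs and hypergraphs. In \emph{ICALP}, pages 508--520, 2009.
  arXiv:0807.1139.

\bibitem{MMZ} W.~Ma, C.~MacRury and J.~Zhang. Online contention resolution
  schemes for network revenue management and combinatorial auctions.
  Preprint, 2024.

\bibitem{MSV} J.~Marinkovic, J.~A.~Soto and V.~Verdugo. Online
  combinatorial assignment in independence systems. arXiv:2311.00890,
  2023.

\bibitem{Singla} S.~Singla. The matroid secretary conjecture is true.
  arXiv:2609.14555, 2026.

\end{thebibliography}

\appendix
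\section{Omitted Proofs}

\subsection{Proof of Proposition~\ref{prop:ineq}}

We have
\[
  y=1+\frac{s^2}{1+2s},\qquad z=1+\frac{2s}{2+s},\qquad
  y'=\frac{2s(1+s)}{(1+2s)^2},\qquad z'=\frac4{(2+s)^2}.
\]
For (i), $y\ge1$ is clear. After clearing denominators, the inequalities
$y\le4/3$, $2y-1\le z$ and $z\le4y/3$ follow from $3s^2\le1+2s$, $s^2\le1$
and $2-s-2s^2+4s^3\ge0$, respectively. All three hold on $[0,0.7]$, the
last because $s+2s^2\le1.68$.

For (ii), note that $2-y'=2(1+3s+3s^2)/(1+2s)^2$. The claim is therefore
equivalent to the nonnegativity of
\[
  (2+3s)(1+3s+3s^2)-(1+s)^2(2+s)(1+2s)\ =\ s^2(1-2s^2),
\]
and $s^2\le0.49$.

For (iii), use $1/y=1-s^2/(1+s)^2$ and $2-z-z'=-s^2/(2+s)^2$ to obtain
\[
  \frac{2z}{y}-z'-1-3(z-y)\ =\
  \frac{s^2}{1+2s}\left(3-\frac{2z}{y}-\frac{1+2s}{(2+s)^2}\right).
\]
By (i), $2z/y\le8/3$. Also $(1+2s)/(2+s)^2\le1/3$, since
$(2+s)^2-3(1+2s)=(1-s)^2$. So the right side is nonnegative. \qed

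\subsection{Other Proofs}

\begin{proof}[Proof of Proposition~\ref{prop:numbers}]
  In both cases $y$ is increasing, and the logarithmic derivative of
  $e^s\alpha(s)$ is $1-2/y$. So $e^s\alpha(s)$ is convex, and the midpoint
  rule gives a lower bound on its integral. We use intervals of length
  $0.1$. The table lists lower bounds on $e^s\alpha(s)$ at the midpoints.
  \begin{center}
  \begin{tabular}{l|cccccccc|c}
    $s$ & .05 & .15 & .25 & .35 & .45 & .55 & .65 & .75 & sum\\ \hline
    Lemma~\ref{lem:general}
      & .951 & .862 & .784 & .717 & .659 & .610 & .568 & & 5.151\\
    Lemma~\ref{lem:trianglefree}
      & .953 & .876 & .816 & .766 & .723 & .687 & .654 & .625 & 6.100
  \end{tabular}
  \end{center}
  Since $e^{-0.7}>0.49658$ and $e^{-0.8}>0.44932$, the two quantities
  exceed $0.25578>1/3.91$ and $0.27408>1/3.65$, respectively.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:matrix}]
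  The function
  $\Phi(\varphi)=\sum_{g\ge1}e^{ig\varphi}/g=-\log(1-e^{i\varphi})$ lies
  in $L^2(0,2\pi)$. Its real part is at least $-\ln2$, and its imaginary
  part has absolute value at most $\pi/2$. For $v\in\mathbb{C}^m$,
  \[
    v^*Av=\frac1{2\pi H}\int_0^{2\pi}\Phi(\varphi)\,
    \Bigl|\sum_kv_ke^{ik\varphi}\Bigr|^2d\varphi .
  \]
  Taking imaginary parts gives $|v^*(A-A^{\top})v|\le\pi\|v\|^2/H$. As
  $A-A^{\top}$ is normal, its norm is at most $\pi/H$. Taking real parts
  shows that $Q=A+A^{\top}+(2/H)I$ is positive semidefinite.

  Write $H_j=\sum_{g=1}^j1/g$. Row $k$ of $Q$ has sum
  $(H_{k-1}+H_{m-k}+2)/H$. This lies in $[1,3]$, because
  $H-1\le H_{m-1}\le H_{k-1}+H_{m-k}\le2H$ and $H\ge2$. For $x\in[0,1]^m$,
  the Cauchy--Schwarz inequality for $Q$ gives
  \[
    \Bigl(\sum_kx_k\Bigr)^2\le(\mathbf 1^{\top}Qx)^2
    \le(\mathbf 1^{\top}Q\mathbf 1)(x^{\top}Qx)
    \le3m\,\bigl(2x^{\top}Ax+2m/H\bigr). \qedhere
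  \]
\end{proof}

\end{document}
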